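\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Lb}{\Lambda_b}
\newcommand{\Lbb}{\overline{\Lambda}_b}
\newcommand{\head}[1]{\medskip\noindent\underline{#1}\par\nobreak\smallskip\noindent}

\begin{document}

\begin{center}
{\large\bf Complete and Minimal Tests\\
for Time Reversal, CP and CPT\\
in $\mathbf{\Lambda_b}$ and $\mathbf{\overline{\Lambda}_b}$ Two Body Decays}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
\begin{center}{\large\bf Abstract}\end{center}

The four helicity amplitudes of $\Lb\to\Lambda V$, with $V$ a vector meson, contain six real parameters besides the rate. We determine how many asymmetries are needed to detect every CP violation in these amplitudes. We construct nine angular moments of the polarized cascade decay which fix the normalized amplitudes without any exceptional case. Their CP asymmetries obey a sharp lower bound, valid for all strong phases, and with the rate asymmetry they form a complete test of ten observables. This number is minimal: any nine continuous asymmetries vanish together for some maximally CP violating amplitudes. For naive time reversal and naive CPT the minimal numbers are three and ten. The construction also shows that nine observables identify every pure state of a four level system, which settles a case left open by Heinosaari, Mazzarella and Wolf.

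\vspace{10pt}
\centerline{PACS Numbers: 11.30.Er, 13.30.-a, 14.20.Mr, 03.65.Wj}

\section{Introduction}

CP violation (CPV) has now been observed in a beauty baryon decay \cite{obs}. Its size in a given channel depends on hadronic amplitudes which are hard to calculate \cite{rev}, and so tests which need no dynamical input are valuable. Di Salvo and Ajaltouni \cite{dsa}, extending the hyperon analysis of Lee and Yang \cite{ly}, proposed such tests for CPV, time reversal violation (TRV) and CPT in the decays
\begin{equation}
\Lb\to\Lambda V,\qquad \Lbb\to\overline\Lambda V,\qquad V=J/\psi,\ \phi,\ \rho^0,\ \omega . \label{dec}
\end{equation}
They parametrized the polarizations of the decay products and listed two T-odd parameters and twelve CP-odd quantities.

The full cascade distribution has twenty angular terms \cite{hls,bk}, which LHCb has measured for $V=J/\psi$ \cite{lhcb}. Its T-odd terms were studied by Durieux \cite{dur} and by Geng and Liu \cite{gl}, who identified six T-odd spin correlations. Wang, Qin and Yu \cite{wqy} showed that suitable pairs of T-odd and T-even CP asymmetries have complementary dependence on a strong phase.

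Call a set of asymmetries {\it complete} if its vanishing implies that the amplitudes respect the symmetry, whatever their values. The full distribution of a polarized $\Lb$ gives a complete but redundant set. The parameters selected in ref.~\cite{dsa} are not complete. When the $\Lambda$ is purely left-handed, all the interference terms that they contain vanish, and they miss the relative phase of the two surviving amplitudes. This is the configuration suggested by the $V-A$ interaction \cite{lhcb}.

In this paper we find the smallest complete sets. Our results are as follows.

(i) Nine angular moments determine the normalized amplitudes up to a common phase, for all values of the amplitudes. They satisfy the sharp inequality (\ref{main}).

(ii) A complete CP test needs exactly ten asymmetries, or nine if the rates are disregarded. The lower bound covers all continuous CP-odd functions, however they are constructed.

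(iii) The corresponding numbers are three for naive time reversal and ten for naive CPT.

The closest earlier results come from quantum tomography. Heinosaari, Mazzarella and Wolf \cite{hmw} proved that the least number of observables which identify all pure states in four dimensions is nine or ten. Equivalently, the least number of outcomes of a single measurement is ten or eleven. Huang and Kim \cite{hk} recently showed that eleven outcomes are needed if all of them have rank one, and recorded the general case as undecided. Result (i) decides it. The familiar sets of eight observables for reactions with four amplitudes \cite{ct,wun} do not conflict with these bounds, since they fail at special values of the amplitudes. Earlier work related to (ii) is discussed in subsect.~3.2.

Sect.~2 contains the angular distribution and the weights which extract the moments. In sect.~3 we prove that nine moments are sufficient and that fewer observables are not. The tests are given in sect.~4, and sect.~5 collects some remarks.

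\section{Angular Distribution and Moments of the Decay Products}

\subsection{Spin Density Matrices}

Let the $\Lb$ have polarization $P\vec e$, with $\vec e$ a unit vector and $0<|P|\le1$. In its rest frame we take the $z$-axis along the $\Lambda$ momentum, and the $x$-axis such that $\vec e=(\sin\theta,0,\cos\theta)$. We write $P_x=P\sin\theta$ and $P_z=P\cos\theta$. The rest frames of $\Lambda$ and $V$ are reached by boosts along $z$, without rotating the axes.

The helicity amplitudes \cite{jw} are $a_\pm=A_{\pm1/2,0}$ and $b_\pm=A_{\mp1/2,\mp1}$. Suppose that $V$ is linearly polarized along a real unit vector $\vec k$, and put $w=k_x+ik_y$. By conservation of $J_z$, the matrix which takes the $\Lb$ spin state to the $\Lambda$ spin state is
\begin{equation}
{\cal M}(\vec k)=\begin{pmatrix} a_+k_z & b_-w^*/\sqrt2\\ b_+w/\sqrt2 & a_-k_z\end{pmatrix}. \label{mat}
\end{equation}
This equation fixes our sign conventions. We arrange the amplitudes as
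\begin{equation}
u=\begin{pmatrix}a_+\\ b_+\end{pmatrix},\qquad v=\begin{pmatrix}b_-\\ a_-\end{pmatrix},\qquad
x=\begin{pmatrix}u\\ v\end{pmatrix},\qquad \Gamma=x^\dagger x .
\end{equation}
The Pauli matrices $\sigma_j$ act on $u$ and on $v$. A second set $\tau_i$ acts on the index which distinguishes $u$ from $v$.

The unnormalized spin density matrix of the $\Lambda$ is $\rho(\vec k)={\cal M}(1+P\vec e\cdot\vec\sigma){\cal M}^\dagger$. Multiplying out, we find
\begin{align}
\rho_{++}-\rho_{--}={}&\big[(1+P_z)|a_+|^2-(1-P_z)|a_-|^2\big]k_z^2\nonumber\\
&+\tfrac12\big[(1-P_z)|b_-|^2-(1+P_z)|b_+|^2\big]|w|^2\nonumber\\
&+\sqrt2\,P_xk_z\,\Re\big[(a_+^*b_--b_+^*a_-)w^*\big],\label{r1}\\
\rho_{+-}={}&\tfrac1{\sqrt2}\big[(1+P_z)a_+b_+^*+(1-P_z)b_-a_-^*\big]k_zw^*\nonumber\\
&+P_x\big[a_+a_-^*k_z^2+\tfrac12 b_+^*b_-w^{*2}\big].\label{r2}
\end{align}

\subsection{Angular Distribution}

Let $\vec n$ be the proton direction in $\Lambda\to p\pi^-$, and let $\alpha\neq0$ be the asymmetry parameter of this decay. From now on $\vec k$ is the axis of a parity conserving two body decay of $V$. The distribution of the cascade is
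\begin{equation}
W(\theta,\vec n,\vec k)=3\,\Tr\Big\{(1+\alpha\,\vec n\cdot\vec\sigma)\big[\kappa\rho(\vec k)+(1-\kappa)\rho_{\rm av}\big]\Big\}. \label{W}
\end{equation}
Here $\rho_{\rm av}$ is the average of $\rho$ over $\vec k$. The constant $\kappa$ is $1$ for two pseudoscalars and $-1/2$ for two light leptons. Eq.~(\ref{W}) is the known distribution \cite{hls,bk,gl} in Cartesian form. Its average over $\cos\theta$, $\vec n$ and $\vec k$ is $\Gamma$. We denote by $\langle\,\cdot\,\rangle$ the mean over events, that is, the average with density $W/\Gamma$.

\subsection{Moments}

Put $\nu=n_x+in_y$. Averaging $\Tr[(1+\alpha\vec n\cdot\vec\sigma)\rho]$ over $\vec n$ with the weights $3n_z/\alpha$ and $3\nu^*/\alpha$ gives $\rho_{++}-\rho_{--}$ and $2\rho_{+-}$ respectively. Each of these is a quadratic form in $\vec k$,
\[
Q=Q_0k_z^2+\tfrac12Q_\perp|w|^2+Q_1k_zw^*+Q_1'k_zw+Q_2w^{*2}+Q_2'w^2 .
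\]
The spherical averages of $k_z^4$, $k_z^2|w|^2$ and $|w|^4$ are $1/5$, $2/15$ and $8/15$. Hence, averaging $3[\kappa Q+(1-\kappa)Q_{\rm av}]$ with the weights
\begin{equation}
1,\qquad f=\frac13+\frac5{2\kappa}\Big(k_z^2-\frac13\Big),\qquad \frac5{2\kappa}k_zw,\qquad \frac5{8\kappa}w^2
\end{equation}
gives $Q_0+Q_\perp$, $Q_0$, $Q_1$ and $Q_2$, in this order.

We therefore define three real weights $g_j$ and three complex weights $h_j$ by
\begin{align}
g_1-ig_2&=\frac{15}{\sqrt2\,\alpha\kappa}\,\nu^*k_zw, & g_3&=\frac3\alpha\,n_z,\nonumber\\
h_1+ih_2&=\frac3\alpha\,\nu f,\qquad h_1-ih_2=\frac{15}{4\alpha\kappa}\,\nu^*w^2, & h_3&=\frac{15}{\sqrt2\,\alpha\kappa}\,n_zk_zw .\label{wts}
\end{align}
By eqs.~(\ref{r1}) and (\ref{r2}), the averages over $\vec n$ and $\vec k$ at fixed $\theta$ are
\begin{align}
(Wg_j)_{\rm av}&=(1+P_z)\,u^\dagger\sigma_ju+(1-P_z)\,v^\dagger\sigma_jv,\nonumber\\
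(Wh_j)_{\rm av}&=P_x\,u^\dagger\sigma_jv .\label{av}
\end{align}
For the second line, note that $u^\dagger(\sigma_1+i\sigma_2)v=2a_+^*a_-$, $u^\dagger(\sigma_1-i\sigma_2)v=2b_+^*b_-$ and $u^\dagger\sigma_3v=a_+^*b_--b_+^*a_-$.

The same rules give the polarization, independently of the amplitudes:
\begin{equation}
\alpha P=9\,\langle n_z(2f-1)\cos\theta\rangle . \label{pol}
\end{equation}
The parameter $\alpha$ is measured elsewhere \cite{bes}. We treat $\alpha$ and $P$ as calibration constants and do not count them among the observables of the $\Lb$ decay.

\section{Parametrization of Observables}

\subsection{Nine Moments Which Fix the Amplitudes}

For $j=1,2,3$ consider the Hermitian matrices
\begin{equation}
O_{1j}=\tau_1\otimes\sigma_j,\qquad O_{2j}=\tau_2\otimes\sigma_j,\qquad O_{3j}=\frac{2+\tau_3}{\sqrt5}\otimes\sigma_j, \label{ops}
\end{equation}
and set $M_{ij}=x^\dagger O_{ij}x/\Gamma$. Integrating eqs.~(\ref{av}) over $\theta$ shows that these nine real numbers are angular moments:
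\begin{equation}
M_{1j}+iM_{2j}=\frac3P\,\langle h_j\sin\theta\rangle,\qquad
M_{3j}=\frac1{\sqrt5}\Big\langle g_j\Big(2+\frac3P\cos\theta\Big)\Big\rangle . \label{mom}
\end{equation}

Let $\bar x$ be a second nonzero vector of amplitudes, with rate $\bar\Gamma$ and moments $\bar M_{ij}$. Define the angle $\delta\in[0,\pi/2]$ by
\begin{equation}
\cos\delta=|x^\dagger\bar x|/(\Gamma\bar\Gamma)^{1/2}. \label{del}
\end{equation}
It vanishes exactly when $\bar x$ is a complex multiple of $x$.

\head{Main Inequality}
{\it For all nonzero $x$ and $\bar x$,}
\begin{equation}
\frac45\,\sin^2\delta\ \le\ \sum_{i,j=1}^3\big(M_{ij}-\bar M_{ij}\big)^2\ \le\ 8\sin^2\delta . \label{main}
\end{equation}
{\it Both constants are optimal. In particular, the nine moments determine $x$ up to a complex factor.}

\head{Proof}
The $O_{ij}$ are traceless, and $\Tr O_{ij}O_{i'j'}=4\delta_{ii'}\delta_{jj'}$. Since $\Tr[(2+\tau_3)(\tau_3-\frac12)]=0$, their orthogonal complement in the fifteen-dimensional space of traceless Hermitian matrices consists of
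\begin{equation}
K=(\vec\beta\cdot\vec\tau)\otimes1+\Big(\tau_3-\frac12\Big)\otimes(\vec\gamma\cdot\vec\sigma),\qquad \vec\beta,\vec\gamma\in\mathbb R^3 . \label{ker}
\end{equation}
We first bound the spread of the spectrum of $K$.

Put $\gamma=|\vec\gamma|$ and $R_\pm=|\vec\beta\pm(0,0,\gamma)|$. Diagonalizing $\vec\gamma\cdot\vec\sigma$ splits $K$ into the two blocks $\vec\beta\cdot\vec\tau\pm\gamma(\tau_3-\frac12)$. The eigenvalues of $K$ are therefore
\[
-\frac\gamma2\pm R_+,\qquad \frac\gamma2\pm R_- .
\]
Using also the triangle inequality, we have
\begin{equation}
\Tr K^2=2R_+^2+2R_-^2+\gamma^2,\qquad |R_+-R_-|\le2\gamma\le R_++R_- . \label{tri}
\end{equation}
The spread $\lambda_{\max}-\lambda_{\min}$ is at most the largest of $2R_+$, $2R_-$ and $S+\gamma$, where $S=R_++R_-$.

For the first of these, eq.~(\ref{tri}) gives
\[
2R_+^2\le2(R_-+2\gamma)^2=18R_-^2+9\gamma^2-(4R_--\gamma)^2 .
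\]
Adding $18R_+^2$ to both sides, we get $5(2R_+)^2\le9\,\Tr K^2$. The same holds for $R_-$. For the third, $\Tr K^2\ge S^2+\gamma^2$, and
\[
9(S^2+\gamma^2)-5(S+\gamma)^2=2(2S-\gamma)(S-2\gamma)\ge0 .
\]
Thus in every case
\begin{equation}
(\lambda_{\max}-\lambda_{\min})^2\le\frac95\,\Tr K^2 . \label{spr}
\end{equation}

Now let $D=xx^\dagger/\Gamma-\bar x\bar x^\dagger/\bar\Gamma$. This matrix is traceless, has rank at most two, and satisfies $\Tr D^2=2\sin^2\delta$. Its eigenvalues are therefore $\pm\sin\delta,0,0$. Decompose it as $D=L+K$, with $L$ in the span of the $O_{ij}$ and $K$ of the form (\ref{ker}). Evaluating $\Tr DK$ in an eigenbasis of $D$ and using (\ref{spr}), we obtain
\[
\Tr K^2=\Tr DK\le(\lambda_{\max}-\lambda_{\min})\sin\delta\le\Big(\frac95\,\Tr K^2\Big)^{1/2}\sin\delta .
\]
So $\Tr K^2\le\frac95\sin^2\delta$, and $\Tr L^2=2\sin^2\delta-\Tr K^2$ lies between $\frac15\sin^2\delta$ and $2\sin^2\delta$. The sum in (\ref{main}) equals $4\,\Tr L^2$, which proves the inequality.

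The lower bound is reached for $x=(0,0,1,0)$ and $\bar x=(0,0,0,1)$, where the only nonzero difference is $M_{33}-\bar M_{33}=2/\sqrt5$. The upper bound is reached for $x=(0,1,1,0)$ and $\bar x=(0,1,-1,0)$, where $M_{11}$ and $M_{22}$ both change from $1$ to $-1$. \hfill$\square$

\medskip
The unequal weight of $u$ and $v$ in $O_{3j}$ is essential. If $2+\tau_3$ were replaced by $1$, a pure $a_+$ decay could not be told from a pure $b_-$ decay. If it were replaced by $\tau_3$, a pure $a_+$ decay could not be told from a pure $a_-$ decay.

\head{Pure States in Four Dimensions}
The proof does not depend on the meaning of $x$. The nine observables (\ref{ops}) therefore identify every pure state in $\mathbb C^4$ among the pure states. Each $O_{ij}$ has norm less than $2$, so the ten operators
\begin{equation}
E_{ij}=\frac{2+O_{ij}}{36},\qquad E_0=1-\sum_{i,j}E_{ij}
\end{equation}
are positive and sum to the identity. They form a single measurement with the same property. By the lower bound of ref.~\cite{hmw}, which also follows from the next subsection, {\it the minimal number of observables is exactly nine, and the minimal number of outcomes is exactly ten.}

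\subsection{Minimal Number of Asymmetries}

One might hope to do better with nonlinear observables, or with expressions such as $M\bar M'-M'\bar M$ which mix the two decays. We now exclude this, for any number $N\ge3$ of amplitudes.

An {\it asymmetry} is a continuous real function of the pair $(xx^\dagger,\bar x\bar x^\dagger)$, defined for $\Gamma+\bar\Gamma=1$, which changes sign when $x$ and $\bar x$ are exchanged. A {\it shape asymmetry} is a continuous function of $(xx^\dagger/\Gamma,\bar x\bar x^\dagger/\bar\Gamma)$ with the same sign change. A ratio whose denominator can vanish is represented by its numerator. Quantities like $\sin^2\delta$, which are even under the exchange and of second order in the violation, are not asymmetries.

\head{Lower Bound}
{\it Let $N\ge3$, and let $\ell$ be the number of ones in the binary expansion of $N-1$.}

{\it (a) Any $4N-3-2\ell$ asymmetries have a common zero with $x^\dagger\bar x=0$.}

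{\it (b) Any $4N-4-2\ell$ shape asymmetries have a common zero with $\delta=\pi/2$.}

\smallskip\noindent
For $N=4$ we have $\ell=2$, and these numbers are nine and eight.

For differences of smooth functions of one state, such bounds come from the nonembedding theorem of Atiyah and Hirzebruch \cite{ah}. This route was taken for expectation values in ref.~\cite{hmw}, and Wang and Xu \cite{wx} obtained the count in (a) for quadratic forms with $N>4$. A general asymmetry is not such a difference. Haefliger's theorem \cite{hae}, which builds an embedding from an antisymmetric map, does not apply to a six-dimensional manifold in $\mathbb R^8$. We therefore adapt the integrality idea of ref.~\cite{ah} directly to antisymmetric maps.

We use the following standard facts of complex K-theory \cite{seg,kar}.
\begin{itemize}
\item If $\mathbb Z_2$ acts trivially on a compact space $Z$, then $K_{\mathbb Z_2}(Z)=K(Z)[\zeta]/(\zeta^2-1)$, where $\zeta$ is the sign representation. Setting $\zeta=1$ forgets the action.
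\item For an equivariant complex vector bundle $E$ over $Z$, every class supported on the zero section is a unique $K_{\mathbb Z_2}(Z)$-multiple of the Thom class. The Thom class restricts on $Z$ to $\sum_j(-1)^j\Lambda^jE$. The direct image maps defined by Thom classes are functorial.
\item For $Z=\mathbb{CP}^{N-1}$ with hyperplane bundle $H$, one has $TZ\oplus1\cong H^{\oplus N}$ and $K(Z)=\mathbb Z[\eta]/(\eta^N)$, where $\eta=H-1$.
\end{itemize}

\head{Proof}
Part (b) follows from (a). Multiply the shape asymmetries by $\Gamma\bar\Gamma$, so that they extend continuously to vanishing rates, and adjoin $\Gamma-\bar\Gamma$. At a common zero of the enlarged set we have $\Gamma=\bar\Gamma=1/2$.

For (a), put $r=2N-1-\ell$. Let $\Delta$ be a vector of $2r-1$ asymmetries, and suppose that it has no zero with $x^\dagger\bar x=0$.

\smallskip
{\it Step 1: an odd map.} Identify $Z=\mathbb{CP}^{N-1}$ with the projectors of rank one. For $\Pi,\Pi'\in Z$ and $|t|\le1$, set
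\[
D=(1+t)\Pi-(1-t)\Pi' .
\]
This matrix has at most one positive and at most one negative eigenvalue. Its positive and negative parts $D_\pm$ thus have rank at most one. They are mutually orthogonal and depend continuously on $D$. With $d=\Tr(D_++D_-)$, define
\[
F(\Pi,\Pi',t)=d\;\Delta(D_+/d,\,D_-/d),
\]
and $F=0$ when $d=0$. The map $F$ is continuous because $\Delta$ is bounded. By our supposition it vanishes only when $D=0$, that is, when $\Pi=\Pi'$ and $t=0$.

Let $Y=Z\times Z\times[-1,1]^2$, with the involution $(\Pi,\Pi',t,t')\mapsto(\Pi',\Pi,-t,-t')$. The map
\[
G=(F,t'):\ Y\to\mathbb R^{2r}=\mathbb C^r
\]
changes sign under the involution. Its zero set is the fixed set $Z_0=\{\Pi=\Pi',\ t=t'=0\}$, which is a copy of $Z$. Using $t+it'$ as a complex coordinate, the normal bundle of $Z_0$ is $(TZ\oplus1)\otimes\zeta\cong(H\zeta)^{\oplus N}$.

\smallskip
{\it Step 2: restriction to the fixed set.} Pull back the Thom class of $\mathbb C^r\otimes\zeta$ by $G$. The resulting class $c$ is supported on $Z_0$. By excision it equals $y_0+y_1\zeta$ times the Thom class of the normal bundle, for some $y_0,y_1\in K(Z)$. Restriction to $Z_0$ gives
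\[
(1-\zeta)^r=(y_0+y_1\zeta)(1-H\zeta)^N .
\]
Setting $\zeta=-1$, we obtain
\begin{equation}
2^r=(y_0-y_1)(2+\eta)^N . \label{k1}
\end{equation}

{\it Step 3: forgetting the involution.} The image of $c$ in $K(Y,\partial Y)$ is the direct image of $y_0+y_1$ under the inclusion of $Z_0$. It is unchanged by deformations of $G$ which create no zero on $\partial Y$.

At $t=1$ the map $F$ depends only on $\Pi$, and at $t=-1$ only on $\Pi'$. Call these two maps $F_\pm:Z\to\mathbb R^{2r-1}\setminus\{0\}$. Since $N\ge3$, we have $r>N$, so $\dim Z=2N-2<2r-2$. Both $F_\pm$ are therefore homotopic to the same nonzero constant.

Deform $F$ linearly to $[(1+t)F_++(1-t)F_-]/2$, which leaves it fixed at $t=\pm1$. Then deform $F_\pm$ to the constant. Throughout, $G$ is nonzero at $t=\pm1$ through $F$, and at $t'=\pm1$ through its last component. At the end $G$ has no zero at all, so the image of $c$ in $K(Y,\partial Y)$ vanishes.

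The projection of $Y$ on its first factor is a left inverse of the inclusion of $Z_0$. The direct image map is therefore injective, and
\begin{equation}
y_0+y_1=0 . \label{k2}
\end{equation}

{\it Step 4: integrality.} Eqs.~(\ref{k1}) and (\ref{k2}) give $y_0=2^{r-1}(2+\eta)^{-N}$ in $\mathbb Q[\eta]/(\eta^N)$. The coefficient of $\eta^{N-1}$ is
\[
(-1)^{N-1}\,2^{-\ell-1}\binom{2N-2}{N-1}.
\]
By Kummer's theorem on carries, the largest power of $2$ dividing this binomial coefficient is $2^\ell$. So the coefficient is not an integer, which contradicts $y_0\in K(Z)$. For $N=4$, explicitly, $y_0=1-2\eta+\frac52\eta^2-\frac52\eta^3$. \hfill$\square$

\section{TRV, CPV and CPT Tests}

\subsection{T Violations}

Naive time reversal reverses all momenta and spins, without exchanging initial and final states. In our frame it changes the signs of $n_y$ and $k_y$. By eqs.~(\ref{mat}) and (\ref{W}), this is the same as $x\to x^*$. The amplitudes are invariant when $x^*$ equals $x$ up to a phase, that is, when the angle $\delta_T$ defined by $\cos\delta_T=|x^Tx|/\Gamma$ vanishes.

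Consider the three T-odd moments
\begin{align}
M_{02}\equiv\langle g_2\rangle&=2\,\Im(a_+^*b_++b_-^*a_-)/\Gamma,\nonumber\\
M_{21}&=2\,\Im(a_+^*a_-+b_+^*b_-)/\Gamma,\label{todd}\\
M_{23}&=2\,\Im(a_+^*b_--b_+^*a_-)/\Gamma .\nonumber
\end{align}
They are linear combinations of the six correlations of ref.~\cite{gl}. {\it They obey the sum rule}
\begin{equation}
M_{02}^2+M_{21}^2+M_{23}^2=\sin^2\delta_T , \label{tsum}
\end{equation}
{\it and hence form a complete test. No two continuous T-odd observables do so.}

To prove (\ref{tsum}), put $\omega_{jk}=\Im(x_j^*x_k)$. The three moments are $2/\Gamma$ times
\[
\omega_{12}+\omega_{34},\qquad \omega_{14}+\omega_{23},\qquad \omega_{13}-\omega_{24}.
\]
The $\omega_{jk}$ are the $2\times2$ minors of the pair of real vectors $\Re x$, $\Im x$. They satisfy the Pl\"ucker relation $\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}=0$, so the cross terms in the sum of squares cancel. Lagrange's identity then gives
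\[
\sum_{j<k}\omega_{jk}^2=|\Re x|^2|\Im x|^2-(\Re x\cdot\Im x)^2=\frac14\big(\Gamma^2-|x^Tx|^2\big),
\]
which is (\ref{tsum}).

For minimality, take $x=(1,is_1,is_2,is_3)$, with $\vec s$ a real unit vector. Complex conjugation sends $\vec s$ to $-\vec s$. By the Borsuk--Ulam theorem, any two continuous T-odd functions vanish together at some $\vec s$. There $x^Tx=0$, so $\delta_T$ is maximal.

A nonzero $\delta_T$ implies true TRV only if final state interactions (FSI) are negligible or known. Even with a T invariant weak interaction, rescattering gives different phases to different partial waves \cite{wat,wol}, and eq.~(\ref{tsum}) responds to any relative phase. On this point we differ from ref.~\cite{dsa}, where the T-odd correlations are regarded as free of FSI.

\subsection{CP Violations}

We analyse the $\Lbb$ decay with the formulae of sect.~2, after reversing all three-momenta. In this convention the analysing power is $-\alpha_{\overline\Lambda}$, and the polarization is found separately from eq.~(\ref{pol}). Let $\bar x$ be the resulting amplitudes. CP invariance requires $\bar x=x$ up to a common phase, with or without FSI.

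Eq.~(\ref{main}) and the lower bound of subsect.~3.2 give the following result. {\it The ten asymmetries}
\begin{equation}
A_{CP}=\frac{\Gamma-\bar\Gamma}{\Gamma+\bar\Gamma},\qquad \Delta_{ij}=M_{ij}-\bar M_{ij}\quad(i,j=1,2,3) \label{cp}
\end{equation}
{\it vanish if and only if $\bar x=x$ up to a common phase. No set of nine asymmetries has this property. If the rates are disregarded, the nine $\Delta_{ij}$ are complete and no eight shape asymmetries are.}

The $\Delta_{ij}$ are normalized within each sample. They need neither equal production rates nor equal polarizations of $\Lb$ and $\Lbb$.

\head{Dependence on Strong Phases}
Let two mechanisms contribute with a weak phase difference $\varphi$:
\[
x=\xi_1+e^{i\varphi}\xi_2,\qquad \bar x=\xi_1+e^{-i\varphi}\xi_2 .
\]
The vectors $\xi_1,\xi_2\in\mathbb C^4$ contain arbitrary strong phases. The Gram determinant of $x,\bar x$ equals $\Gamma\bar\Gamma\sin^2\delta$, and it is $4\sin^2\varphi$ times that of $\xi_1,\xi_2$. Therefore
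\begin{equation}
\sum_{i,j}\Delta_{ij}^2\ \ge\ \frac{16}5\,\sin^2\varphi\;\frac{|\xi_1|^2|\xi_2|^2-|\xi_1^\dagger\xi_2|^2}{\Gamma\bar\Gamma}. \label{two}
\end{equation}
No choice of strong phases can make all nine asymmetries vanish, unless $\sin\varphi=0$ or the two mechanisms have proportional helicity amplitudes. This extends the complementarity of pairs of observables \cite{wqy} to a bound on the whole set of amplitudes.

\head{Violations Missed by Smaller Sets}
For $\sin\varphi\ne0$, every pair $x,\bar x$ can be written in the above form. So the zeros found in subsect.~3.2 cannot be excluded without hadronic input.

For moments linear in $xx^\dagger/\Gamma$, missed violations also occur at every size. Let the orthonormal vectors $x$, $\bar x$ have eight moments in common, and put
\[
x'=x\cos\epsilon+\bar x\sin\epsilon,\qquad \bar x'=x\sin\epsilon+\bar x\cos\epsilon .
\]
Then $x'x'^\dagger-\bar x'\bar x'^\dagger=\cos2\epsilon\,(xx^\dagger-\bar x\bar x^\dagger)$. The new pair also shares the eight moments, and $\sin\delta=|\cos2\epsilon|$ takes any value between $0$ and $1$.

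\subsection{CPT Tests}

The product of CP and naive time reversal requires $\bar x=x^*$ up to a phase. Under $x\to x^*$ we have $M_{ij}\to\varepsilon_{ij}M_{ij}$, where $\varepsilon_{ij}=-1$ for $(i,j)=(1,2),(3,2),(2,1),(2,3)$ and $\varepsilon_{ij}=1$ otherwise. Applying eq.~(\ref{main}) to $x$ and $\bar x^*$ gives
\begin{equation}
\sum_{i,j}\big(M_{ij}-\varepsilon_{ij}\bar M_{ij}\big)^2\ \ge\ \frac45\left(1-\frac{|x^T\bar x|^2}{\Gamma\bar\Gamma}\right).
\end{equation}
These nine differences and $A_{CP}$ thus form a complete test of naive CPT. The substitution $\bar x\to\bar x^*$ turns any such test into a CP test, so ten is again the minimum.

As in subsect.~4.1, a signal contradicts the CPT theorem only if FSI are under control. The amplitudes leading to eq.~(\ref{two}) are allowed by that theorem, yet they generally violate naive CPT when $\xi_1$ and $\xi_2$ are complex.

\section{Concluding Remarks}

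A) The tests use no model of the decay amplitudes, but completeness requires a polarized $\Lb$. For $P=0$ the distribution (\ref{W}) does not depend on the relative phase of $u$ and $v$, so no complete test exists. The polarization measured at the LHC is compatible with zero \cite{lhcb}. The natural source is $Z$ decay, where a sizeable longitudinal polarization has been seen \cite{opal}. No measurement of the vector polarization of $V$ is needed.

B) Eq.~(\ref{main}) also controls the reconstruction of the amplitudes. Suppose that the measured moments lie within Euclidean distance $\epsilon$ of the true ones. The moments of a least squares solution then lie within $2\epsilon$ of the true ones, so that solution satisfies $\sin\delta\le\sqrt5\,\epsilon$. There is no distant second solution for any value of the amplitudes. We do not claim that the minimal set has the smallest statistical error, since a likelihood fit also exploits the redundant moments.

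C) The moments (\ref{mom}) apply to any decay of a polarized spin $1/2$ baryon into a vector meson and a spin $1/2$ baryon that decays with $\alpha\neq0$, for example $\Xi_b\to\Xi J/\psi$.

D) The lower bound applies to other spins as well. A complete CP test needs at least eight asymmetries for the three amplitudes of $B^\pm\to V_1V_2$, and at least eighteen for the six amplitudes of $\Omega_b\to\Omega J/\psi$. We have not determined whether seventeen normalized moments and the rate suffice in the latter case.

\begin{thebibliography}{99}

\bibitem{obs} R.~Aaij {\it et al.}, LHCb Coll., Nature {\bf 643}, 1223 (2025)

\bibitem{rev} J.-P.~Wang, Q.~Qin, S.~Monteil, F.-S.~Yu and Y.-X.~Zhang, arXiv:2611.15273

\bibitem{dsa} E.~Di~Salvo and Z.~J.~Ajaltouni, ``Model Independent Tests for Time Reversal and CP Violations and for CPT Theorem in $\Lb$ and $\Lbb$ Two Body Decays'', GEF-Th-2/2008, PCCF RI 0802 (2008)

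\bibitem{ly} T.~D.~Lee and C.~N.~Yang, Phys. Rev. {\bf 108}, 1645 (1957)

\bibitem{hls} J.~H\v{r}ivn\'a\v{c}, R.~Lednick\'y and M.~Smi\v{z}ansk\'a, J. Phys. G {\bf 21}, 629 (1995)

\bibitem{bk} T.~Blake and M.~Kreps, JHEP {\bf 11}, 138 (2017)

\bibitem{lhcb} R.~Aaij {\it et al.}, LHCb Coll., JHEP {\bf 06}, 110 (2020), arXiv:2004.10563

\bibitem{dur} G.~Durieux, JHEP {\bf 10}, 005 (2016), arXiv:1608.03288

\bibitem{gl} C.-Q.~Geng and C.-W.~Liu, JHEP {\bf 11}, 104 (2021), arXiv:2109.09524

\bibitem{wqy} J.-P.~Wang, Q.~Qin and F.-S.~Yu, arXiv:2211.07332

\bibitem{hmw} T.~Heinosaari, L.~Mazzarella and M.~M.~Wolf, Commun. Math. Phys. {\bf 318}, 355 (2013), arXiv:1109.5478

\bibitem{hk} M.~Huang and J.~Kim, arXiv:2607.27719

\bibitem{ct} W.-T.~Chiang and F.~Tabakin, Phys. Rev. C {\bf 55}, 2054 (1997)

\bibitem{wun} Y.~Wunderlich {\it et al.}, arXiv:2004.14483

\bibitem{jw} M.~Jacob and G.~C.~Wick, Ann. Phys. {\bf 7}, 404 (1959)

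\bibitem{bes} M.~Ablikim {\it et al.}, BESIII Coll., Nature Phys. {\bf 15}, 631 (2019)

\bibitem{ah} M.~F.~Atiyah and F.~Hirzebruch, Bull. Soc. Math. France {\bf 87}, 383 (1959)

\bibitem{wx} Y.~Wang and Z.~Xu, Appl. Comput. Harmon. Anal. {\bf 47}, 423 (2019), arXiv:1605.08034

\bibitem{hae} A.~Haefliger, Comment. Math. Helv. {\bf 37}, 155 (1962)

\bibitem{seg} G.~Segal, Publ. Math. IH\'ES {\bf 34}, 129 (1968)

\bibitem{kar} M.~Karoubi, ``K-Theory: An Introduction'', Springer, Berlin, 1978; chap.~IV

\bibitem{wat} K.~M.~Watson, Phys. Rev. {\bf 95}, 228 (1954)

\bibitem{wol} L.~Wolfenstein, Phys. Rev. D {\bf 43}, 151 (1991)

\bibitem{opal} G.~Abbiendi {\it et al.}, OPAL Coll., Phys. Lett. B {\bf 444}, 539 (1998)

\end{thebibliography}
\end{document}
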